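\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{center}
{\bf On the universal admissibility of least squares for normal and spherically symmetric linear models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\sc Summary}
\end{center}
\small
Consider the linear model $Y=A\beta+e$, with $A$ of full column rank $p$. An estimator of $\beta$ universally dominates least squares if its Euclidean error is stochastically smaller at all parameter values, so that it does at least as well under every nondecreasing loss. For normal errors, Brown and Hwang (1989) showed that this is impossible when $A'A=I_p$ and possible for certain other designs. We settle the question for all designs. Let $d$ be the number of eigenvalues of $A'A$, counted with multiplicity, which exceed the smallest one. Then least squares can be universally dominated if and only if $d\geq3$, whether the variance is known or unknown. When the eigenvalues are distinct, the critical dimension is therefore four. \\

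\noindent If $d\geq3$ and there are at least two residual degrees of freedom, a single estimator achieves the domination for every spherically symmetric error distribution, with no density or moment assumption. The proofs carry a weighting device of Fourdrinier, Marchand and Strawderman (2018) from concave losses to step losses, and combine it with shrinkage governed by a geometric mean of the coordinates.

\vspace*{0.4cm}
\noindent {\it AMS 2020 subject classifications:} 62C15, 62J07, 62H12, 60E15

\noindent {\it Keywords and phrases}: Admissibility; Least squares; Residual vector; Shrinkage; Spherically symmetric; Stein identity; Stochastic domination; Universal domination.

\normalsize
\section{Introduction and preliminary results}

\noindent {\bf A.} Most users of a regression estimator would agree that a smaller error is preferable to a larger one, but few could name their loss function. The inadmissibility of least squares in three or more dimensions (Stein, 1956; James and Stein, 1961) is a statement about one loss. Brown (1966) extended it to a wide range of losses, with an improvement that depends on the loss. Hwang (1985) asked for one improvement that serves all of them.

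\begin{definition}
An estimator $\tilde\beta$ universally dominates $\hat\beta$ if
\begin{equation}\label{ud}
\Pb(\|\tilde\beta-\beta\|^2\leq t)\;\geq\;\Pb(\|\hat\beta-\beta\|^2\leq t)
\end{equation}
for all $t\geq 0$ and all parameter values, with strict inequality somewhere. If there is no such $\tilde\beta$, then $\hat\beta$ is U-admissible.
\end{definition}

\noindent Inequality (\ref{ud}) says that $\E\rho(\|\tilde\beta-\beta\|^2)\leq\E\rho(\|\hat\beta-\beta\|^2)$ for every nondecreasing $\rho\geq0$. It also says that balls centered at $\tilde\beta$ have at least the coverage of those centered at $\hat\beta$, for all radii at once. \\

\noindent {\bf B.} Hwang (1985) obtained universal domination of least squares for multivariate Student errors. The normal case is more delicate. Brown and Hwang (1989) proved that least squares is U-admissible in every dimension when $A'A=I_p$. They also proved that it is U-inadmissible for certain other designs when $p$ is large enough, with $p\geq4$ sufficing in a special case. This leaves open the problem of deciding, for a given design, whether least squares is U-admissible. We know of no later work that resolves it.

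Much more is known for smaller classes of losses. Families of weighted quadratic losses were studied by Brown (1975) and Shinozaki (1980), concave losses by Brandwein and Strawderman (1980, 1991), and a single radius in (\ref{ud}) by Hwang and Casella (1982); see also Casella and Hwang (2012). Cellier, Fourdrinier and Robert (1989) showed that a residual vector permits quadratic improvements valid across spherically symmetric laws. In a prediction problem, Fourdrinier, Marchand and Strawderman (2018), henceforth FMS, obtained dominance across both spherical densities and concave losses. \\

\noindent {\bf C.} We work in canonical form. Let $Y=A\beta+e$, with $A$ an $n\times p$ matrix of rank $p$ and $e$ spherically symmetric. Take a singular value decomposition $A=O_1DO_2'$, with the diagonal entries of $D$ in nondecreasing order. Set $X=O_1'Y$ and $\theta=DO_2'\beta$, and let $U\in\R^k$, $k=n-p$, be the residual vector in orthonormal coordinates. Then $(X-\theta,U)$ is spherically symmetric, and least squares corresponds to the estimator $X$ of $\theta$.

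Let $m\geq1$ be the multiplicity of the smallest eigenvalue of $A'A$ and let $d=p-m$. According to the splitting $\R^p=\R^m\times\R^d$, write
$$X=(X_1,X_2),\qquad\theta=(\theta_1,\mu),\qquad X-\theta=(V,W).$$
With $\delta=DO_2'\tilde\beta$, the squared error $\|\tilde\beta-\beta\|^2$ is a constant multiple of $\|\delta-\theta\|_Q^2$, where
\begin{equation}\label{norm}
\|(v,w)\|_Q^2=\|v\|^2+q(w),\qquad q(w)=\sum_{i=1}^dq_iw_i^2,\qquad 0<q_i<1 .
\end{equation}
An error measured by a positive definite matrix $M$ is covered as well, upon replacing $A$ by $AM^{-1/2}$. For $d\geq1$ we set
$$\underline q=\min_iq_i,\qquad\tau=\tfrac14(1-\max_iq_i),\qquad\tilde q(w)=\|w\|^2-q(w)\geq4\tau\|w\|^2 ,$$
and we write $N=\|X-\theta\|_Q^2=\|V\|^2+q(W)$.

The normal model is $(X-\theta,U)\sim N_{p+k}(0,\sigma^2I)$. When $\sigma^2$ is known we allow $k=0$ and set $S=\sigma^2$. In all other cases $k\geq1$ and $S=\|U\|^2$. \\

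\noindent {\bf D.} Our main finding, given in {\bf Section 3}, is that in the normal model
$$\text{least squares is U-admissible if and only if } d\leq2 .$$
Thus three eigenvalues of $A'A$ above the smallest one are enough, however close to it or far apart they may be. The necessity of $d\geq3$ for domination is a short argument, which contains the U-admissibility theorem of Brown and Hwang as the case $d=0$. The main work lies in the sufficiency. In {\bf Section 4} we show that, for $d\geq3$ and $k\geq2$, one estimator is universally dominating for all spherically symmetric errors. \\

\noindent {\bf E.} The starting point is the proof of Theorem 2.1 in FMS. There, concavity bounds the change in loss by its tangent, and the derivative $\rho'$ of the loss is made part of the spherical density. Stein's identity, applied in the signal and in the residual, then leaves a sign condition which involves neither the loss nor the density. We use this device with $\rho$ a step function, so that $\rho'$ is a point mass.

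Two difficulties arise. First, the weighted law is no longer spherical, and its shape changes with the location of the step. The shrinkage must therefore satisfy a whole family of differential inequalities, and a suitable vector field is constructed in {\bf Section 2}. Secondly, there is no tangent inequality. We replace it with a second order bound on the density of the error, in the spirit of the perturbation arguments of Brown (1966), and we make this bound uniform in the location of the step.

Throughout, $x_+^a$ means $x^a\,\I(x>0)$. The letters $c,C$ denote positive finite constants which may change from line to line. They depend only on $m,d,k$, the $q_i$'s and the tuning constant $K$ introduced below, and never on $\theta$, $t$ or $\eps$.

\section{Results for weighted laws with shrinkage implications}

In this section $d\geq3$. Weighting the model by a function $\chi(N)$ produces a mixture of the level measures $\nu_t$ of $(W,S)$, which are defined by
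\begin{equation}\label{level}
\E[\chi(N)F(W,S)]=\int_0^\infty\chi(t)\int F\,d\nu_t\,dt\qquad(\chi,F\geq0).
\end{equation}
They will be explicit in both of our applications. The first lemma passes from smooth losses to step losses.

\begin{lemma}\label{step}
Assume (\ref{level}). Let $H$ and $\Xi=\Xi(W,S)$ be integrable random variables such that
\begin{equation}\label{stein}
\E[\rho(N)H]=-\E[\rho'(N)\,\Xi]
\end{equation}
for all $C^1$ functions $\rho$ with compactly supported derivative. Then $\E H=0$, and the function $t\mapsto\E[\I(N\leq t)H]$ is continuous and equals $\int\Xi\,d\nu_t$ for almost every $t>0$.
\end{lemma}
\noindent {\bf Proof.} The choice $\rho\equiv1$ gives $\E H=0$. Continuity holds because $N$ has no atoms, by (\ref{level}). For $\chi$ continuous with compact support, take $\rho(x)=\int_x^\infty\chi(t)\,dt$. Then (\ref{stein}) reads
$$\int_0^\infty\chi(t)\,\E[\I(N\leq t)H]\,dt=\int_0^\infty\chi(t)\int\Xi\,d\nu_t\,dt ,$$
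and $\chi$ is arbitrary. \qed \\

We now define the shrinkage. Let $K\geq1$ and $0<\eps\leq1$. For $y\in\R^d$ and $s>0$, set
\begin{equation}\label{field}
\begin{gathered}
G=G(y,s)=\prod_{j=1}^d(s+y_j^2)^{1/d},\qquad
\psi(z)=\frac{z}{(1+z^2)^{1/4}(1+z^2/K^2)^{1/4}},\\
\gamma_i(y,s)=G^{-1/2}\,\psi(y_iG^{-1/2}),\qquad h(y,s)=\eps\,s\,\gamma(y,s).
\end{gathered}
\end{equation}
Note that $G\geq s$. We write $D_yh$ for the Jacobian matrix of $h$ in $y$.

\begin{lemma}\label{fieldlemma}
\begin{enumerate}
\item[{\bf (a)}] For each $i$,
$$\frac{\partial\gamma_i}{\partial y_i}\;\geq\;\frac13\left\{\frac{G^{1/2}}{(G+y_i^2)^{3/2}}-\frac{1}{K^{1/2}\,G}\right\}.$$
\item[{\bf (b)}] With $\omega=\eps(s/G)^{1/2}\leq\eps$,
$$\|h\|+\|s\,\partial_sh\|+\|s^2\partial_s^2h\|\leq C\omega\sqrt s,\qquad\|D_yh\|+\|s\,\partial_sD_yh\|\leq C\omega .$$
\end{enumerate}
\end{lemma}
\noindent {\bf Proof.} {\bf (a)} Put $z=y_iG^{-1/2}$ and
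$$\ell=\frac{z\psi'(z)}{\psi(z)}=1-\frac{z^2}{2(1+z^2)}-\frac{z^2}{2(K^2+z^2)}\in(0,1],$$
with ratios at $z=0$ defined by continuity. We have $y_i\,\partial\log G^{-1/2}/\partial y_i=-\lambda$, where $\lambda=y_i^2/\{d(s+y_i^2)\}\leq1/3$. Hence
$$G\,\frac{\partial\gamma_i}{\partial y_i}=\frac{\psi(z)}z\,\{\ell-\lambda(1+\ell)\}\geq\frac{\psi(z)}{z}\,\frac{2\ell-1}3=\frac{\psi(z)}{3z}\left\{\frac1{1+z^2}-\frac{z^2}{K^2+z^2}\right\}.$$
Now $(1+z^2)^{-1/2}\leq\psi(z)/z\leq|z|^{-1/2}$ and $z^2/(K^2+z^2)\leq(|z|/K)^{1/2}$. The right side is thus at least $\{(1+z^2)^{-3/2}-K^{-1/2}\}/3$, as claimed.

{\bf (b)} Let $\mathcal D,\mathcal D'$ be any of the operators $s\,\partial_s$ and $\sqrt s\,\partial_{y_j}$. The quantities $\mathcal D\log G$ and $\mathcal D'\mathcal D\log G$ are bounded, since $\mathcal D\log G$ is a linear combination of terms $s/(s+y_j^2)$ and $y_j\sqrt s/(s+y_j^2)$. As $s\leq G$, it follows that $|\mathcal Dz|+|\mathcal D'\mathcal Dz|\leq C(1+|z|)$. Also $|\psi^{(j)}(z)|\leq C(1+|z|)^{-j}$ for $j=0,1,2$. The chain rule gives $|\gamma_i|+|\mathcal D\gamma_i|+|\mathcal D'\mathcal D\gamma_i|\leq CG^{-1/2}$, and the bounds for $h=\eps s\gamma$ follow. \qed \\

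\noindent Since $\min_iy_i^2\leq G$, part (a) says that one of the derivatives $\partial\gamma_i/\partial y_i$ is always of order $1/G$ and positive when $K$ is large, while their negative parts are an arbitrarily small fraction of this. So $\sum a_i\,\partial\gamma_i/\partial y_i>0$ for all positive weights $a_i$ whose ratios obey a prescribed bound. By contrast, the James--Stein field $y/\|y\|^2$ has this property only if $\sum a_i>2\max a_i$. Simultaneous improvement for weighted quadratic losses is the subject of Brown (1975) and Shinozaki (1980), and we claim no novelty for that consequence of the lemma.

From now on $\eps$ is small enough that $\|D_yh\|\leq1/2$. Then $y\mapsto y+h(y,s)$ is a diffeomorphism of $\R^d$ with positive Jacobian, and we may define our estimator by
\begin{equation}\label{est}
\delta_{K,\eps}=(X_1,y),\qquad\text{where } y \text{ solves }\; y+h(y,S)=X_2 .
\end{equation}
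We set $\delta_{K,\eps}=X$ if $S=0$. The solution is the limit of the iteration $y\leftarrow X_2-h(y,S)$, and it moves each coordinate of $X_2$ towards zero. The estimator is scale equivariant because $h(ay,a^2s)=a\,h(y,s)$ for $a>0$. With $W^*=y-\mu$, we have
\begin{equation}\label{star}
W=W^*+h(\mu+W^*,S),\qquad N^*:=\|\delta_{K,\eps}-\theta\|_Q^2=\|V\|^2+q(W^*).
\end{equation}
The first order reduction in squared error is
$$\Xi(w,s)=2\sum_{i=1}^dq_i\,w_i\,h_i(\mu+w,s).$$
The next lemma shows that its integral is positive under weighted laws which retain only the symmetry in signs.

\begin{lemma}\label{gain}
For $b>0$ and $\mu\in\R^d$, let $\Gamma=G(\mu,b^2)$ and $\Lambda=2\{1+(s+\|w\|^2)/b^2\}$.
\begin{enumerate}
\item[{\bf (a)}] For all $w$ and $s$, $\;s\Gamma/(b^2\Lambda)\leq G(\mu+w,s)\leq\Lambda\Gamma$.
\item[{\bf (b)}] Let $\nu$ be a measure on $\R^d\times(0,\infty)$, invariant under the change of sign of each $w_i$, with $\int\Lambda\,d\nu<\infty$. Suppose that, for some positive $c_1,C_1,I$,
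\begin{equation}\label{moments}
\min_i\int w_i^2\,(s/b^2)^{3/2}\Lambda^{-2}\,d\nu\geq c_1I,\qquad\int\|w\|^2\Lambda\,d\nu\leq C_1I .
\end{equation}
If $K\geq K_0:=\max\{1,(6C_1/(\underline q\,c_1))^2\}$, then
$$\int\Xi\,d\nu\;\geq\;\frac{\underline q\,c_1}{9}\;\frac{\eps\,b^2I}{\Gamma}.$$
\end{enumerate}
\end{lemma}
\noindent {\bf Proof.} {\bf (a)} With $y=\mu+w$, we have
\begin{align*}
s+y_j^2&\leq s+2\|w\|^2+2\mu_j^2\leq\Lambda\,(b^2+\mu_j^2),\\
b^2+\mu_j^2&\leq b^2+2\|w\|^2+2y_j^2\leq(b^2\Lambda/s)\,(s+y_j^2).
\end{align*}
Take geometric means over $j$.

{\bf (b)} Let $w^{i,\xi}$ be $w$ with its $i$th coordinate multiplied by $\xi$. The symmetry of $\nu$ gives the Stein type identity
$$\int w_i\,s\,\gamma_i(\mu+w,s)\,d\nu=\int w_i^2\;\frac12\int_{-1}^1s\,\frac{\partial\gamma_i}{\partial y_i}(\mu+w^{i,\xi},s)\,d\xi\,d\nu .$$
Since $\|w^{i,\xi}\|\leq\|w\|$, the bounds above hold at $y=\mu+w^{i,\xi}$ with $\Lambda$ evaluated at $(w,s)$. We insert Lemma \ref{fieldlemma}(a). For its negative term we use $s/G\leq b^2\Lambda/\Gamma$. We keep its positive term only for an index $i$ minimizing $|\mu_i|$. For that index $b^2+\mu_i^2\leq\Gamma$, so that $y_i^2\leq\Lambda\Gamma$ and
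$$\frac{s\,G^{1/2}}{(G+y_i^2)^{3/2}}\geq\frac{s\,\{s\Gamma/(b^2\Lambda)\}^{1/2}}{(2\Lambda\Gamma)^{3/2}}\geq\frac{b^2}{3\Gamma}\,(s/b^2)^{3/2}\Lambda^{-2}.$$
Altogether,
$$\int\Xi\,d\nu\geq\frac{2\eps b^2I}{3\Gamma}\left(\frac{\underline q\,c_1}3-\frac{C_1}{K^{1/2}}\right),$$
and the result follows from $K\geq K_0$. \qed

\section{Universal admissibility and dominance results for normal models}

\subsection{On the directions which cannot be shrunk}

We first show that any universal improvement must leave $X_1$ unchanged. Power losses suffice for this.

\begin{theorem}\label{necessary}
Let $X\sim N_p(\theta,I_p)$, and let $U$ be independent of $X$ with a law free of $\theta$. Suppose that $\delta=(\delta_1,\delta_2)$, a function of $(X,U)$, satisfies
\begin{equation}\label{powers}
\E_\theta\|\delta-\theta\|_Q^{2j}\leq\E_\theta\|X-\theta\|_Q^{2j}\qquad\text{for all }\theta\text{ and } j=1,2,\ldots
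\end{equation}
Then $\delta_1=X_1$ almost surely. If $d\leq2$, then $\delta=X$ almost surely.
\end{theorem}
\noindent {\bf Proof.} Let $a$ be a unit vector in $\R^m\times\{0\}$ and let $\lambda>0$. We have $|a'z|\leq\|z\|_Q\leq\|z\|$ for all $z$. Summing (\ref{powers}) along the series of $\cosh$ therefore gives
$$\E_\theta\,e^{\lambda a'(\delta-\theta)}\leq2\,\E_\theta\cosh(\lambda\|\delta-\theta\|_Q)\leq2\,\E_\theta\,e^{\lambda\|X-\theta\|}\leq C(1+\lambda)^{p-1}e^{\lambda^2/2}.$$
At $\theta=-\lambda a$, a change of measure shows that the left side equals $e^{\lambda^2/2}\,\E_0\,e^{\lambda a'(\delta-X)}$. Thus $\E_0\,e^{\lambda a'(\delta-X)}$ grows at most polynomially in $\lambda$, which forces $a'(\delta-X)\leq0$ almost surely. Applying this to the first $m$ coordinate vectors and their negatives gives $\delta_1=X_1$.

Now let $d\in\{1,2\}$, fix $\theta_1=0$ and put $g=\delta_2-X_2$. The case $j=1$ of (\ref{powers}) becomes $\E_\mu[2\sum q_iW_ig_i+q(g)]\leq0$ for all $\mu$. Define $\bar g_i(X_2)=q_i\,\E(g_i\,|\,X_2)$, which does not involve $\mu$. By Jensen's inequality,
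$$\E_\mu\|X_2+\bar g-\mu\|^2-d\;\leq\;\E_\mu\sum_i(2q_iW_ig_i+q_i^2g_i^2)\;\leq\;-\sum_iq_i(1-q_i)\,\E_\mu g_i^2 .$$
For $d\leq2$, the observation $X_2\sim N_d(\mu,I_d)$ is admissible under squared error loss (Stein, 1956). Hence $g=0$ almost surely. \qed \\

\noindent The last step is the usual way of transferring admissibility between quadratic losses (see Rao, 1976). The variable $U$ may include an auxiliary randomization, so the theorem covers randomized estimators.

\subsection{On universal dominance and the classification of designs}

\begin{theorem}\label{normal}
Consider the normal model, with known or unknown variance, and let $d\geq3$. There is a $K_0$ such that, for each $K\geq K_0$ and all sufficiently small $\eps>0$, the estimator (\ref{est}) satisfies
\begin{equation}\label{normalgain}
\Pb(N^*\leq t)-\Pb(N\leq t)\;\geq\;c\,\eps\;\frac{\Pb(N\leq t)\,\Pb(N>t)}{1+\|\mu\|^2/\sigma^2}
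\end{equation}
for all $\theta$, $\sigma$ and $t>0$. The choices of $K$ and $\eps$ depend only on $m,d,k$ and the $q_i$'s.
\end{theorem}
\noindent {\bf Proof.} By equivariance we take $\sigma=1$. Then $S\equiv1$ or $S\sim\chi^2_k$, independently of $(V,W)$, and $\E e^{\tau S}<\infty$. We use the notation of Lemma \ref{gain} with $b=1$.

\smallskip
\noindent{\it Step 1: the level measures.} Since $\|V\|^2\sim\chi^2_m$, the measure $\nu_t$ is the product of the law of $S$ and of
$$\nu_t^0(dw)=c_0\,e^{-t/2}\,(t-q(w))_+^{m/2-1}\,e^{-\tilde q(w)/2}\,dw ,$$
where $c_0$ is a normalizing constant. Put
$$I(t)=t^{m/2-1}\min(t,1)^{d/2+1}e^{-t/2}.$$
Restricting the integral to $\|w\|^2\leq\min(t,1)/2$ gives the first inequality of (\ref{moments}) with $I=I(t)$ and $c_1$ free of $t$.

For $t\leq1$, the measure $\nu^0_t$ is carried by $\|w\|^2\leq t/\underline q$ and has mass at most $Ct^{p/2-1}$. For $t\geq1$, we use $\tilde q(w)\geq4\tau\|w\|^2$ and split the integral according to whether $q(w)\leq t/2$, obtaining
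\begin{align*}
\int e^{\tau\|w\|^2}\nu_t^0(dw)&\leq c_0\,e^{-t/2}\int(t-q(w))_+^{m/2-1}e^{-\tau\|w\|^2}dw\\
&\leq Ce^{-t/2}\left(t^{m/2-1}+e^{-\tau t/2}\,t^{p/2-1}\right)\leq CI(t).
\end{align*}
These bounds give the second inequality of (\ref{moments}), with $C_1$ free of $t$. Integrating them over $(0,t)$ when $t\leq1$, and over $(t,\infty)$ when $t\geq1$, also gives
\begin{equation}\label{tails}
\min\left\{\E[\I(N\leq t)\,e^{\tau\|W\|^2}],\;\E[\I(N>t)\,e^{\tau\|W\|^2}]\right\}\leq CI(t).
\end{equation}
Nothing in this step involves $K$. We may therefore take $K_0$ from Lemma \ref{gain} and fix $K\geq K_0$.

\smallskip
\noindent{\it Step 2: the first order term.} Let $H=\dv_yh-w'h$, with $h$ and its derivatives evaluated at $(\mu+w,s)$. Stein's (1981) identity in $W$ gives (\ref{stein}). By Lemmas \ref{step} and \ref{gain},
\begin{equation}\label{first}
\E[\I(N\leq t)H]\geq c\,\eps\,I(t)/\Gamma
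\end{equation}
for almost every $t>0$, and hence for every $t>0$, both sides being continuous.

\smallskip
\noindent{\it Step 3: the remainder.} By (\ref{star}), the density of the law of $(V,W^*,S)$ with respect to that of $(V,W,S)$ is
$$\mathcal R(w,s)=\exp(-w'h-\|h\|^2/2)\,\det(I_d+D_yh).$$
Lemma \ref{fieldlemma}(b) gives $|w'h|\leq C\omega\Lambda$, $\|h\|^2\leq C\omega^2\Lambda$ and $\|D_yh\|\leq C\omega$. Lemma \ref{gain}(a) gives $\omega^2\leq\eps^2\Lambda/\Gamma$. Consequently, for small $\eps$,
$$|\mathcal R-1-H|\leq C\omega^2\Lambda^2e^{C\eps\Lambda}\leq C\eps^2\,\Gamma^{-1}e^{\tau(s+\|w\|^2)} .$$
Since $\E(\mathcal R-1-H)=0$, the integrals of $\mathcal R-1-H$ over $\{N\leq t\}$ and over $\{N>t\}$ have the same absolute value. By (\ref{tails}), it is at most $C\eps^2I(t)/\Gamma$. With (\ref{first}), this yields
$$\Pb(N^*\leq t)-\Pb(N\leq t)=\E[\I(N\leq t)(\mathcal R-1)]\geq(c\eps-C\eps^2)\,I(t)/\Gamma .$$
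Finally, $\Gamma\leq1+\|\mu\|^2$, and $\Pb(N\leq t)\,\Pb(N>t)\leq CI(t)$ by (\ref{tails}). This proves (\ref{normalgain}) for small $\eps$. \qed \\

We can now answer the question of Part {\bf B}.

\begin{corollary}\label{classification}
Consider the normal linear model, with known variance and $n\geq p$, or with unknown variance and $n>p$. The following are equivalent.
\begin{enumerate}
\item[{\bf (a)}] At least three eigenvalues of $A'A$, counted with multiplicity, exceed the smallest one.
\item[{\bf (b)}] The least squares estimator $\hat\beta$ is not U-admissible.
\item[{\bf (c)}] Some estimator, not almost surely equal to $\hat\beta$, has risk no larger than that of $\hat\beta$ under each of the losses $\|\tilde\beta-\beta\|^{2j}$, $j=1,2,\ldots$, at all parameter values.
\end{enumerate}
\end{corollary}
\noindent {\bf Proof.} Theorem \ref{normal} shows that (a) implies (b), and (b) implies (c) by integration of (\ref{ud}). That (c) implies (a) follows from Theorem \ref{necessary}, applied at one value of $\sigma$, since all the distributions in the model have the same null sets. \qed \\

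\noindent For $p\leq3$, least squares is thus U-admissible for every design. For $p\geq4$, it is U-inadmissible whenever the smallest eigenvalue of $A'A$ is simple, which is the case for almost every $A$. In a one-way layout, the vector of group means can be universally dominated exactly when at least three groups are larger than the smallest group.

With $S=\|U\|^2$, inequality (\ref{normalgain}) holds for all $\sigma$ with the same estimator. Conditioning on the mixing variable, as in Theorem 3.2 of FMS, therefore extends the domination to all scale mixtures of normals, for every $k\geq1$. The next section removes the mixture assumption.

\section{A universal dominance result for all spherically symmetric distributions}

Let $R^2=\|X-\theta\|^2+\|U\|^2$. A statement valid for all spherical laws must hold conditionally on $R$, where there is no smooth density to expand. We compensate for this by moving the residual together with the estimate, so that the radius is preserved.

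\begin{theorem}\label{spherical}
Let $d\geq3$, $k\geq2$ and $S=\|U\|^2$. There is a $K_0$ such that, for each $K\geq K_0$ and all sufficiently small $\eps>0$, the estimator (\ref{est}) satisfies
$$\Pb(N^*\leq t)\geq\Pb(N\leq t)$$
for all $\theta$, all $t\geq0$ and all spherically symmetric distributions of $(X-\theta,U)$. The inequality is strict whenever $t>0$ and $\Pb(R^2>t)>0$. The choices of $K$ and $\eps$ depend only on $m,d,k$ and the $q_i$'s.
\end{theorem}
\noindent {\bf Proof.} On $\{R=0\}$ we have $N^*=N=0$. By conditioning on $R>0$ and by equivariance, it suffices to treat the uniform distribution of $(V,W,U)$ on the unit sphere, for all $\mu$. We must then show that $N^*\leq1$, and that the inequality is strict for $0<t<1$.

For this distribution, $(W,S)$ has density
\begin{equation}\label{density}
c_0\,s^{k/2-1}(1-s-\|w\|^2)_+^{m/2-1},\qquad s>0,
\end{equation}
and $N=1-S-\tilde q(W)$. Also, $(V,W)$ has a density proportional to $(1-\|v\|^2-\|w\|^2)_+^{k/2-1}$, which is bounded since $k\geq2$. For $0<t<1$, we use the notation of Lemma \ref{gain} with
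$$b^2=1-t,\qquad I(t)=t^{p/2}\,b^{k+d}.$$

\noindent{\it Step 1: the level measures.} By (\ref{density}), $\nu_t$ is given by $s=b^2-\tilde q(w)$ and the measure
$$c_0\,(t-q(w))_+^{m/2-1}\,(b^2-\tilde q(w))_+^{k/2-1}\,dw .$$
On the ball $\|w\|^2\leq tb^2/2$ we have $t/2\leq t-q(w)\leq t$, $\;b^2/2\leq s\leq b^2$ and $\Lambda\leq5$. This gives the first inequality of (\ref{moments}) with $I=I(t)$.

On the support of $\nu_t$ we have $\|w\|^2\leq\min\{t/\underline q,\,b^2/(4\tau)\}\leq Ctb^2$, $\;\Lambda\leq C$ and $s^{k/2-1}\leq b^{k-2}$. Moreover,
$$\int_{\tilde q(w)<b^2}(t-q(w))_+^{m/2-1}\,dw\leq C\,t^{p/2-1}b^d .$$
Indeed, if $b^2>\tau/2$ one may integrate over all of $\R^d$. If $b^2\leq\tau/2$, then $t\geq7/8$ and $q(w)\leq1/8$ on the domain, so the integrand is bounded. The second inequality of (\ref{moments}) follows. The constants $c_1,C_1$ involve neither $t$ nor $K$, and we fix $K\geq K_0$ as in Lemma \ref{gain}.

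\smallskip
\noindent{\it Step 2: the first order term.} With $h$ evaluated at $(\mu+w,s)$, let
$$H(w,s)=\dv_yh-(k-2)\,\frac{w'h}s-2\,w'\partial_sh,\qquad\kappa(w,s)=\frac{\eps\,(\|w\|+\sqrt s)}{G(\mu+w,s)^{1/2}} .$$
By Lemma \ref{fieldlemma}(b),
\begin{equation}\label{Hbound}
|H|+|s\,\partial_sH|\leq C\kappa .
\end{equation}
In particular $|H|\leq CS^{-1/2}$, which is integrable. If $v$ is fixed and $s=1-\|v\|^2-\|w\|^2$ is regarded as a function of $w$, then
$$\dv_w\{s^{k/2-1}h\}=s^{k/2-1}H .$$
The field $s^{k/2-1}h$ is $O(s^{(k-1)/2})$, and so tends to zero at the boundary $s=0$. Integration by parts in $w$ against $\rho(\|v\|^2+q(w))$ therefore gives (\ref{stein}). This is the form taken on a sphere by the pair of Stein identities in Lemma 2.2 of FMS. By Lemmas \ref{step} and \ref{gain} and continuity, $\E H=0$ and
\begin{equation}\label{firstsphere}
\E[\I(N\leq t)H]\geq c\,\eps\,b^2I(t)/\Gamma,\qquad0<t<1 .
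\end{equation}

\noindent{\it Step 3: moving the residual.} Define
$$\varphi_w(s)=s+2w'h+\|h\|^2,\qquad S^*=\varphi_{W^*}(S).$$
By (\ref{star}), $S^*+\|W^*\|^2=S+\|W\|^2$. Hence $N^*=1-S^*-\tilde q(W^*)$ is the same function of $(W^*,S^*)$ as $N$ is of $(W,S)$. With $J=\det(I_d+D_yh)$, the density of $(W^*,S)$ is
\begin{equation}\label{densitystar}
c_0\,s^{k/2-1}\,(1-\varphi_w(s)-\|w\|^2)_+^{m/2-1}\,J .
\end{equation}
Lemma \ref{fieldlemma}(b) gives the expansions
\begin{gather*}
\frac{\varphi_w(s)}s=1+\frac{2w'h}s+O(\kappa^2),\qquad\varphi_w'(s)=1+2w'\partial_sh+O(\kappa^2),\\
J=1+\dv_yh+O(\kappa^2),
\end{gather*}
in which the first order terms are $O(\kappa)$. Choose $\eta\in(0,1)$ so that these three quantities lie in $[1/2,2]$ whenever $\kappa\leq2\eta$, and take $\eps\leq\eta$. Put
$$\kappa_0(w)=\eps\,\|w\|\,G(\mu+w,0)^{-1/2},\qquad M(w,s)=\kappa_0(w)^2+\frac{\eps^2s}{G(\mu+w,s)},$$
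with $\kappa_0=\infty$ on the null set where $G(\mu+w,0)=0$. Then $\kappa\leq\kappa_0+\eps$ and $\kappa^2\leq2M$. Call $w$ regular if $\kappa_0(w)\leq\eta$.

For regular $w$, the map $\varphi_w$ is an increasing diffeomorphism of $(0,\infty)$. Changing variables in (\ref{densitystar}), we find that the density of $(W^*,S^*)$ at $(w,s^*)$, where $s^*=\varphi_w(s)$, is the density (\ref{density}) at $(w,s^*)$ multiplied by
$$\left(\frac s{s^*}\right)^{k/2-1}\frac J{\varphi_w'(s)}=1+H(w,s)+O(\kappa(w,s)^2).$$
Here $|\log(s^*/s)|\leq C\kappa$, and $\kappa(w,\cdot)$ varies by a factor of at most $2$ between $s$ and $s^*$. By (\ref{Hbound}), the multiplier is thus $1+H(w,s^*)+O(M(w,s^*))$.

For irregular $w$, we have $1+|H|\leq C\kappa_0^2\leq CM$. Combining the two cases, we obtain, for every Borel set $B\subset\R^d\times(0,\infty)$,
\begin{equation}\label{compare}
\Big|\,\Pb\{(W^*,S^*)\in B,\;W^*\text{ regular}\}-\E[\I_B\,(1+H)]\,\Big|\leq C\,\E[\I_B\,M],
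\end{equation}
where $\I_B$, $H$ and $M$ are evaluated at $(W,S)$.

\smallskip
\noindent{\it Step 4: the remainder.} For $a>0$ and $x\in\R$,
$$\int_{-a}^a|x+z|^{-2/d}\,dz\leq Ca\,(a^2+x^2)^{-1/d}.$$
This is seen by treating $|x|\geq2a$ and $|x|<2a$ separately, and it uses $d\geq3$. We multiply these inequalities over the coordinates and use $a^2/G(\mu,a^2)\leq(a^2+b^2)/\Gamma$. Together with Lemma \ref{gain}(a), this gives
\begin{equation}\label{Mbounds}
\int_{\|w\|\leq a}\kappa_0^2\,dw\leq\frac{C\eps^2a^d(a^2+b^2)}\Gamma,\qquad M\leq\kappa_0^2+\frac{2\eps^2(b^2+s+\|w\|^2)}\Gamma .
\end{equation}
We also take $\eps$ small enough that $\|h\|\leq2\tau\sqrt s$. Then
\begin{equation}\label{local}
\begin{split}
1-N^*&\geq S-2\|W^*\|\,\|h\|+4\tau\|W^*\|^2\geq2\tau\,(S+\|W^*\|^2),\\
1-N&\geq4\tau\,(S+\|W\|^2).
\end{split}
\end{equation}
In particular $N^*\leq1$.

Suppose first that $b^2>\tau/2$. The event $\{N\leq t\}$ lies in $\{\|V\|^2\leq t,\;\|W\|^2\leq t/\underline q\}$, and $(V,W)$ has a bounded density. By (\ref{Mbounds}),
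$$\E[\I(N\leq t)M]\leq C\eps^2t^{p/2}/\Gamma\leq C\eps^2b^2I(t)/\Gamma .$$
We apply (\ref{compare}) to the set defining $\{N\leq t\}$ and use (\ref{firstsphere}). Irregular values of $W^*$ can only add to $\Pb(N^*\leq t)$, so that
\begin{equation}\label{final}
\Pb(N^*\leq t)-\Pb(N\leq t)\geq(c\eps-C\eps^2)\,b^2I(t)/\Gamma .
\end{equation}

Suppose now that $b^2\leq\tau/2$. On $\{N^*>t\}$, (\ref{local}) gives $S+\|W^*\|^2\leq b^2/(2\tau)\leq1/4$, and hence
$$\|V\|^2=1-S-\|W\|^2\geq1-2(S+\|W^*\|^2)\geq1/2 .$$
The density (\ref{densitystar}) is therefore at most $Cs^{k/2-1}$ on this event. The same bounds hold on $\{N>t\}$ for $(W,S)$ and the density (\ref{density}). Using (\ref{Mbounds}) with $a^2=b^2/(2\tau)$, and $\kappa_0^2/\eta^2>1$ at irregular points, we get
$$\E[\I(N>t)M]+\Pb(N^*>t,\;W^*\text{ irregular})\leq\frac{C\eps^2b^{k+d+2}}\Gamma\leq\frac{C\eps^2b^2I(t)}\Gamma .$$
Applying (\ref{compare}) to the set defining $\{N>t\}$ now yields
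$$\Pb(N^*>t)\leq\Pb(N>t)+\E[\I(N>t)H]+C\eps^2b^2I(t)/\Gamma .$$
Since $\E[\I(N>t)H]=-\E[\I(N\leq t)H]$, inequality (\ref{final}) holds in this case too. Its right side is positive for small $\eps$, for all $\mu$ and all $0<t<1$, which completes the proof. \qed

\begin{corollary}
In the linear model with $n\geq p+2$, there is an estimator which universally dominates least squares simultaneously for all spherically symmetric error distributions, other than the point mass at zero, if and only if at least three eigenvalues of $A'A$ exceed the smallest one.
\end{corollary}
\noindent {\bf Proof.} Sufficiency is Theorem \ref{spherical}. Necessity follows from Corollary \ref{classification}, as the normal distribution is among those considered. \qed \\

\noindent We close with the limits of these results. The condition $d\geq3$ need not be necessary for an individual non-normal distribution, as Hwang's (1985) Student example shows. For $k=1$, we have established the domination for scale mixtures of normals only. Finally, we have not attempted to optimize $K$ and $\eps$, and the gain guaranteed by our bounds may be very small. How large a universal improvement can be, for a given design with $d\geq3$, remains open.

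\section*{References}
\small
\begin{description}
\item Brandwein, A.C. and Strawderman, W.E. (1980). Minimax estimation of location parameters for spherically symmetric distributions with concave loss. {\it Ann. Statist.} {\bf 8}, 279--284.
\item Brandwein, A.C. and Strawderman, W.E. (1991). Generalizations of James--Stein estimators under spherical symmetry. {\it Ann. Statist.} {\bf 19}, 1639--1650.
\item Brown, L.D. (1966). On the admissibility of invariant estimators of one or more location parameters. {\it Ann. Math. Statist.} {\bf 37}, 1087--1136.
\item Brown, L.D. (1975). Estimation with incompletely specified loss functions (the case of several location parameters). {\it J. Amer. Statist. Assoc.} {\bf 70}, 417--427.
\item Brown, L.D. and Hwang, J.T. (1989). Universal domination and stochastic domination: U-admissibility and U-inadmissibility of the least squares estimator. {\it Ann. Statist.} {\bf 17}, 252--267.
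\item Casella, G. and Hwang, J.T.G. (2012). Shrinkage confidence procedures. {\it Statist. Sci.} {\bf 27}, 51--60.
\item Cellier, D., Fourdrinier, D. and Robert, C. (1989). Robust shrinkage estimators of the location parameter for elliptically symmetric distributions. {\it J. Multivariate Anal.} {\bf 29}, 39--52.
\item Fourdrinier, D., Marchand, \'E. and Strawderman, W.E. (2018). On efficient prediction and predictive density estimation for spherically symmetric models. arXiv:1807.04711.
\item Hwang, J.T. (1985). Universal domination and stochastic domination: estimation simultaneously under a broad class of loss functions. {\it Ann. Statist.} {\bf 13}, 295--314.
\item Hwang, J.T. and Casella, G. (1982). Minimax confidence sets for the mean of a multivariate normal distribution. {\it Ann. Statist.} {\bf 10}, 868--881.
\item James, W. and Stein, C. (1961). Estimation with quadratic loss. {\it Proc. Fourth Berkeley Symp. Math. Statist. Probab.} {\bf 1}, 361--379.
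\item Rao, C.R. (1976). Estimation of parameters in a linear model. {\it Ann. Statist.} {\bf 4}, 1023--1037.
\item Shinozaki, N. (1980). Estimation of a multivariate normal mean with a class of quadratic loss functions. {\it J. Amer. Statist. Assoc.} {\bf 75}, 973--976.
\item Stein, C. (1956). Inadmissibility of the usual estimator for the mean of a multivariate normal distribution. {\it Proc. Third Berkeley Symp. Math. Statist. Probab.} {\bf 1}, 197--206.
\item Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. {\it Ann. Statist.} {\bf 9}, 1135--1151.
\end{description}

\end{document}
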